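\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\kk}{k}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\baselineskip=14pt
\title[Bogomolov multipliers and characters of degree $p$]
{Bogomolov multipliers, commuting probability, and characters of degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Jezernik and Moravec showed that a finite $p$-group whose commuting probability exceeds $(2p^2+p-2)/p^5$ has trivial Bogomolov multiplier. We give a short proof of this theorem, the same for all primes. It counts the irreducible characters of a central extension by a group of order $p$, and needs no minimal counterexample, no classification of small groups and no machine computation. We also obtain direct proofs of the sharpness of the bound and of the bound $1/4$ for arbitrary finite groups, and an explicit estimate for the exponent of the multiplier.
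\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
For a finite group $G$, the \emph{nonabelian exterior square} $G\wedge G$ has generators $x\wedge y$, for $x,y\in G$, and defining relations
\[
xy\wedge z=(x^y\wedge z^y)(y\wedge z),\quad
x\wedge yz=(x\wedge z)(x^z\wedge y^z),\quad
x\wedge x=1.
\]
These are modelled on identities satisfied by the commutator $[x,y]=x^{-1}y^{-1}xy$, so $x\wedge y\mapsto[x,y]$ extends to an epimorphism onto the derived subgroup $G'$. By a theorem of Miller \cite{Mil52}, its kernel $\M(G)$ is isomorphic to the Schur multiplier $\HH_2(G,\mathbb{Z})$. Let $\M_0(G)$ be generated by those $x\wedge y$ for which $x$ and $y$ commute. The quotient $\B_0(G)=\M(G)/\M_0(G)$ is the \emph{Bogomolov multiplier} of $G$. By work of Bogomolov \cite{Bog88} and Moravec \cite{Mor12}, it is dual to the unramified Brauer group of the field of invariants of a faithful complex representation of $G$. Its nonvanishing therefore gives a negative answer to Noether's problem for $G$.

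The \emph{commuting probability} $\cp(G)$ is the proportion of commuting pairs in $G\times G$. It equals $\kk(G)/|G|$, where $\kk(G)$ counts the conjugacy classes, or equivalently the irreducible complex characters, of $G$ \cite{Erd68}. Jezernik and Moravec \cite{Jez15} determined how large $\cp(G)$ can be when $\B_0(G)\neq0$. The purpose of this paper is to give a simple proof of their results.

\begin{theorem}
\label{t:main}
Every finite $p$-group $G$ with $\cp(G)>(2p^2+p-2)/p^5$ satisfies $\B_0(G)=0$.
\end{theorem}

\begin{corollary}
\label{c:main}
Every finite group $G$ with $\cp(G)>1/4$ satisfies $\B_0(G)=0$.
\end{corollary}

Neither constant can be lowered, see Example \ref{e:sharp}.

The proof in \cite{Jez15}, which is the only earlier one we know, develops a structure theory of minimal groups with nontrivial multiplier. It classifies those of class $2$ using lists of groups of order $p^7$, appeals to the computed multipliers of the isoclinism families of small rank, and ends with a long case analysis of centralizer orders. We use none of this. Our argument is guided by the identity
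\begin{equation}
\label{e:constant}
\frac{2p^2+p-2}{p^5}=\frac2p\cdot\frac1{p^2}+\Bigl(1-\frac2p\Bigr)\cdot\frac1{p^4}.
\end{equation}
If $G$ is a $p$-group with $\B_0(G)\neq0$, then $G=E/A$, where $A$ is a central subgroup of order $p$ in $E'$ that contains no nontrivial commutator. Weight each irreducible character $\chi$ of $E$ that is nontrivial on $A$ by $\chi(1)^2$. Then $\cp(G)$ is the weighted mean of $1/\chi(1)^2$, and none of these characters is linear. By \eqref{e:constant}, it suffices to show that those of degree $p$ carry at most a fraction $2/p$ of the weight. This comes from Proposition \ref{p:kernels}, which is the new ingredient. Its proof looks only at the commutators with one element of the second center of $E$.

The remaining ideas are known. The description of $\B_0(G)$ by commutators in a covering group appears in \cite{Bog04} and \cite{Sam26}. The closest work to our setting is the later paper \cite{Jez18} of Jezernik and Moravec, which studies extensions such as $E$ under the name \emph{commutativity preserving} and observes that they preserve commuting probability. That a class in the dual of $\B_0(G)$ has $\kk(G)$ irreducible projective representations is a consequence of Schur's theory, pointed out for instance in \cite{Kob25}. Estimating $\cp(G)$ from character degrees is also a standard device, cf.\ \cite{Rus79}. Besides Miller's theorem and elementary character theory \cite{Isa76}, the only result we assume is the existence of Schur covering groups.

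\section{Groups with noncommutators}
\label{s:noncomm}

\noindent
All groups are finite. A \emph{commutator} always means a single element $[x,y]$. We begin by translating the condition $\B_0(G)\ne0$, following \cite{Bog04,Jez18}.

\begin{lemma}
\label{l:extension}
The group $\B_0(G)$ has a cyclic quotient of order $n$ if and only if $G\cong E/A$ for some group $E$ and some cyclic subgroup $A\le Z(E)\cap E'$ of order $n$ that contains no nontrivial commutator of $E$. In this case $\cp(E)=\cp(G)$.
\end{lemma}

\begin{proof}
Suppose $G=F/C$ with $C\le Z(F)\cap F'$, and let $C_0$ be generated by the commutators of $F$ that lie in $C$. The rule $xC\wedge yC\mapsto[x,y]$ defines an epimorphism $G\wedge G\to F'$. It maps $\M(G)$ onto $C$ and $\M_0(G)$ onto $C_0$, so $C/C_0$ is a quotient of $\B_0(G)$. Taking $F=E$ and $C=A$ proves the ``if'' part.

Conversely, Schur's theorem \cite[Hauptsatz V.23.5]{Hup67} allows us to choose $F$ and $C$ as above with $C\cong\HH_2(G,\mathbb{Z})$. Then $\M(G)\to C$ is a surjection between finite groups of equal order, so $\B_0(G)\cong C/C_0$. Choose $C_0\le C_1\le C$ with $C/C_1$ cyclic of order $n$, and take $E=F/C_1$ and $A=C/C_1$.

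Finally, as $A$ contains no nontrivial commutator, two elements of $E$ commute exactly when their images in $G$ do. Hence $\cp(E)=\cp(G)$.
\end{proof}

The next fact is standard, cf.\ \cite[Lemma 12.12]{Isa76}.

\begin{lemma}
\label{l:abelian}
Let $H$ be an abelian subgroup of index $p$ in a $p$-group $P$, and let $v\in P\setminus H$. Then $P'=\{[u,v]\mid u\in H\}$.
\end{lemma}

\begin{proof}
Since $H$ is abelian and normal, $u\mapsto[u,v]=u^{-1}u^v$ is an endomorphism of $H$. Its image is normalized by $H$ and by $v$, so it is normal in $P=\langle H,v\rangle$. The quotient by this image is abelian, and the claim follows.
\end{proof}

We can now prove the result on which the theorem rests.

\begin{proposition}
\label{p:kernels}
Let $E$ be a $p$-group, and suppose that some $w\in E'$ is not a commutator. Then $E$ has a family $\mathcal{K}$ of normal subgroups such that
\[
\sum_{K\in\mathcal{K}}\frac1{|K|}\le\frac2p
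\]
and every irreducible character of $E$ of degree $p$ has a member of $\mathcal{K}$ in its kernel.
\end{proposition}

\begin{proof}
As $E$ is nonabelian, we may choose $x\in E$ whose image in $E/Z(E)$ is central of order $p$. Then
\[
f\colon E\to Z(E),\qquad f(g)=[x,g],
\]
is a homomorphism, and $f(g)^p=[x^p,g]=1$. Its image $V$ is thus a nontrivial elementary abelian central subgroup consisting of commutators. In particular $w\notin V$, so $E/V$ is nonabelian.

For a hyperplane $N$ of $V$, that is, a subgroup of index $p$, put $H_N=f^{-1}(N)$. This is a normal subgroup of index $p$ in $E$ that contains $x$ and $V$, so $N=f(H_N)\le H_N'$. Call $N$ \emph{exceptional} if $H_N'=N$. In that case $H_N/V$ is abelian.

\smallskip
We claim that \emph{some subgroup $U\le V$ of order $p$ lies in every exceptional hyperplane.} An exceptional hyperplane $N$ is nontrivial, since otherwise $H_N$ would be abelian and $w$ would be a commutator by Lemma \ref{l:abelian}. This proves the claim if there is at most one exceptional hyperplane.

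Suppose that $N_1\neq N_2$ are exceptional, and write $H_i=H_{N_i}$. Since $E=H_1H_2$, the subgroup $D=H_1\cap H_2$ is central modulo $V$. If $N$ is any exceptional hyperplane, then $D\le H_N$, for otherwise $E=DH_N$ would be abelian modulo $V$. Applying $f$ gives $N_1\cap N_2\le N$. It therefore suffices to show that $N_1\cap N_2\neq1$.

Assume that $N_1\cap N_2=1$, so that $|V|=p^2$, and pick $v\in H_2\setminus H_1$. Lemma \ref{l:abelian}, applied to $E/V$, gives $w\in[u,v]V$ for some $u\in H_1$. Here $u\notin H_2$, because $H_2'\le V$ and $w\notin V$. Hence $f(u)\in N_1\setminus N_2$ and $f(v)\in N_2\setminus N_1$, and these two elements generate $V$. Since $x$ commutes with $E'\le\ker f$, we have
\[
[ux^i,vx^j]=[u,v]\,f(v)^i f(u)^{-j}
\]
for all integers $i,j$. So every element of $[u,v]V$ is a commutator, contrary to the choice of $w$. This proves the claim.

\smallskip
Let $\mathcal{K}$ consist of $U$ and of the subgroups $H_N'$, where $N$ runs through the hyperplanes of $V$ that do not contain $U$. There are $|V|/p$ such hyperplanes. None is exceptional, so each satisfies $|H_N'|\ge p|N|=|V|$. Therefore
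\[
\sum_{K\in\mathcal{K}}\frac1{|K|}\le\frac1p+\frac{|V|}p\cdot\frac1{|V|}=\frac2p.
\]

Now let $\rho$ be an irreducible representation of $E$ of degree $p$ with $U\not\le\ker\rho$. By Schur's lemma $V$ acts by scalars, so $N=V\cap\ker\rho$ is a hyperplane not containing $U$. The matrix $\rho(x)$ is not scalar, as $\rho(V)\neq1$, and it commutes with $\rho(H_N)$, as $\rho(N)=1$. Thus the restriction of $\rho$ to $H_N$ is reducible. Its irreducible constituents have degrees that are powers of $p$ smaller than $p$, so they are linear. Hence $H_N'\le\ker\rho$, as required.
\end{proof}

\section{Commuting probability}
\label{s:cp}

\noindent
It remains to count characters. Let $G$ be a finite group, and suppose that a prime $p$ divides $|\B_0(G)|$. Write $G=E/A$ as in Lemma \ref{l:extension}, with $|A|=p$. Let $X$ be the set of irreducible characters of $E$ whose kernels do not contain $A$, and put $s=(p-1)|G|$. No member of $X$ is linear, because $A\le E'$. From $\cp(E)=\cp(G)$ we obtain
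\begin{equation}
\label{e:count}
|X|=\kk(E)-\kk(G)=\cp(G)\,s,
\qquad
\sum_{\chi\in X}\chi(1)^2=|E|-|G|=s.
\end{equation}
Moreover, every normal subgroup $K$ of $E$ satisfies
\begin{equation}
\label{e:kernel}
\sum_{\substack{\chi\in X\\ K\le\ker\chi}}\chi(1)^2=|E:K|-|E:KA|\le\Bigl(1-\frac1p\Bigr)|E:K|=\frac{s}{|K|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $G$ be a $p$-group with $\B_0(G)\neq0$. The Schur multiplier of $G$ is a $p$-group, so $p$ divides $|\B_0(G)|$ and we may use the notation above. Then $E$ is a $p$-group, and a generator of $A$ is an element of $E'$ that is not a commutator. Let $m$ be the number of characters of degree $p$ in $X$. Proposition \ref{p:kernels} and \eqref{e:kernel} give
\[
mp^2\le\sum_{K\in\mathcal{K}}\frac{s}{|K|}\le\frac{2s}{p}.
\]
All other members of $X$ have degree at least $p^2$. By \eqref{e:count},
\[
\cp(G)=\frac{|X|}{s}
\le\frac1s\Bigl(m+\frac{s-mp^2}{p^4}\Bigr)
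=\frac1{p^4}+\frac ms\Bigl(1-\frac1{p^2}\Bigr)
\le\frac1{p^4}+\frac2{p^3}\Bigl(1-\frac1{p^2}\Bigr).
\]
The last expression equals $(2p^2+p-2)/p^5$.
\end{proof}

The bound for arbitrary finite groups needs neither the theorem nor a passage to Sylow subgroups.

\begin{proof}[Proof of Corollary \ref{c:main}]
Suppose $\B_0(G)\neq0$, and let $p$ be a prime dividing its order. Every member of $X$ has degree at least $2$, so \eqref{e:count} yields $4|X|\le s$ and $\cp(G)\le1/4$.
\end{proof}

Sharpness was shown in \cite{Jez15}. The group $G$ below is the one called $G_2$ there. We verify its properties directly in the extension $E$.

\begin{example}
\label{e:sharp}
For any prime $p$, let $E$ be the set $\F_p^4\times\F_p^4$ with multiplication
\[
(a,y)(b,z)=\bigl(a+b,\;y+z+(a_1b_2,\,a_2b_3,\,a_2b_4,\,a_3b_4)\bigr).
\]
Put $c_i=(a_i,b_i)\in\F_p^2$ and $d_{ij}=\det(c_i,c_j)$. Then
\[
[(a,y),(b,z)]=\bigl(0,(d_{12},d_{23},d_{24},d_{34})\bigr),
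\]
so $E'=0\times\F_p^4$ is central. If $d_{12}\neq0$ and $d_{23}=d_{24}=0$, then $c_3$ and $c_4$ are multiples of $c_2\neq0$, whence $d_{34}=0$. The subgroup $A$ generated by $(0,(1,0,0,-1))$ therefore contains no nontrivial commutator. By Lemma \ref{l:extension}, the group $G=E/A$ of order $p^7$ has $\B_0(G)\neq0$ and $\cp(G)=\cp(E)$.

We count the quadruples $(c_1,c_2,c_3,c_4)$ for which the four determinants vanish. If $c_2\ne0$, the other three vectors must be multiples of $c_2$, which gives $(p^2-1)p^3$ quadruples. If $c_2=0$, then $c_1$ is arbitrary and $c_3,c_4$ must be linearly dependent, which gives $p^2(p^3+p^2-p)$ more. Dividing the total by $p^8$, we find $\cp(G)=(2p^2+p-2)/p^5$. For $p=2$ this is $1/4$.
\end{example}

\section{Applications}
\label{s:app}

\noindent
It is proved in \cite{Jez18} that the exponent of $\B_0(G)$ is bounded in terms of any positive lower bound for $\cp(G)$. Running the proof of Corollary \ref{c:main} with a larger cyclic kernel gives an explicit form of this statement. The two character-theoretic steps below are classical in the theory of projective representations.

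\begin{proposition}
\label{p:exponent}
Every finite group $G$ satisfies $\exp\B_0(G)\le\cp(G)^{-1/2}$.
\end{proposition}

\begin{proof}
Let $n=\exp\B_0(G)$, and write $G=E/A$ as in Lemma \ref{l:extension} with $|A|=n$. For a linear character $\mu$ of $A$, let $X_\mu$ be the set of irreducible characters of $E$ lying over $\mu$. If $1\neq a\in A$, then $a$ is not a commutator, so no $g\in E$ is conjugate to $ga$. The orthogonality relations give
\[
0=\frac1{|E|}\sum_{g\in E}\sum_{\chi}\chi(ga)\overline{\chi(g)}=\sum_\mu|X_\mu|\,\mu(a),
\]
where $\chi$ runs through all irreducible characters of $E$. Thus $\sum_\mu|X_\mu|\mu$ is a multiple of the regular character of $A$, and every $X_\mu$ has size $|X_1|=\kk(G)$.

Take $\mu$ faithful. A representation affording $\chi\in X_\mu$ has determinant $1$ on $A\le E'$. Hence $\mu^{\chi(1)}=1$, and $n$ divides $\chi(1)$. By Frobenius reciprocity,
\[
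n^2\kk(G)\le\sum_{\chi\in X_\mu}\chi(1)^2=|E:A|=|G|.\qedhere
\]
\end{proof}

Equality holds for the group of Example \ref{e:sharp} with $p=2$.

\end{document}
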